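\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Nb}{\overline N}

\begin{document}
\title{The size of the near-optimal set of a Gaussian process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Summary}\quad
We determine the size of the set on which a Gaussian process comes within $\eta$ of its maximum. For a centered linear process on a convex index set, an explicit formula gives the second moment of the $j$-th intrinsic volume of this set up to a factor $C^j$, for every $j$ and every $\eta$. Here $C$ is an absolute constant. The upper bound holds for every index set and every drift. The lower bound holds for every centered process, with a loss depending only on $j$. No assumption is made on the covariance. As an application, we find the order of the probability that the $k$ largest coordinates of a centered Gaussian vector are nearly tied, whenever any $k$ coordinates are nondegenerate.

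\section{Introduction}
Let $Y=(Y_t)_{t\in T}$ be a centered Gaussian process, and let $X_t=\mu_t+Y_t$ with a deterministic drift $\mu$. For $\eta>0$, the near-optimal set is
\[
N_\eta=\Big\{t\in T;\ X_t\ge \max_{s\in T}X_s-\eta\Big\}.
\]
It consists of the points that can become maximizers when $X$ is changed by at most $\eta/2$ in the supremum norm. Our problem is to find its size in the canonical metric of $Y$, and in particular to decide how often it extends in several independent directions.

Kim and Pollard \cite{KP} proved that the maximizer of a continuous process is unique when the increments are nondegenerate. For independent samples, the number of near-maxima was studied by Pakes and Steutel \cite{PS}. Chatterjee \cite{Cha} and Ding, Eldan and Zhai \cite{DEZ} used resampling to show that a superconcentrated field has many nearly orthogonal peaks. The anti-concentration inequalities of Nazarov \cite{Naz}, Chernozhukov, Chetverikov and Kato \cite{CCK}, and Belloni, Fang and Shen \cite{BFS} concern one maximum or the difference of two maxima. Ota \cite{Ota} bounded the expected squared diameter of $N_\eta$ for processes with drift. These last two kinds of estimate are linear in $\eta$.

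The closest work is that of Shen \cite{Shen}. For a Gaussian vector whose $k\times k$ principal covariance submatrices are nonsingular, Shen proved bounds of order $\eta^{k-1}$ for the probability that $N_\eta$ has at least $k$ points. These bounds require either nonpositive covariances or a bound on sums of regression coefficients. They also depend on the spread of the means, and their sharpness is shown in the independent case. The order of this probability for a general covariance is not determined by these results. Neither is the higher-order behavior of $N_\eta$ for a general process, where nearby indices are almost perfectly correlated.

Both questions will be answered by one estimate. Let $V_j$ denote the $j$-th intrinsic volume in the canonical metric. If $\mu=0$, $T$ is convex and $Y$ is linear, then
\begin{equation}\label{main}
c^j\,\frac{V_j(T)^2}{\sum_{i=0}^j(j/\eta)^iV_i(T)}
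\ \le\ E\big[V_j(N_\eta)^2\big]\ \le\
C^j\,\frac{V_j(T)^2}{\sum_{i=0}^j(j/\eta)^iV_i(T)}
\end{equation}
for all $j\ge1$ and $\eta>0$. Here and below, $c$ and $C$ are positive absolute constants that may change from line to line. For general $T$ we pass to convex hulls. The upper bound then holds with any drift, and the lower bound holds for $\mu=0$ with $c/j$ in place of $c$. The case $j=1$ states that
\[
E\big[w_1(N_\eta)^2\big]\asymp w\min\{\eta,w\},\qquad w=E\max_{t\in T}Y_t,
\]
for every centered process, where $w_1$ is the Gaussian width.

Section \ref{S2} fixes the notation and lists the classical results we use. Section \ref{S3} studies volumes of Gaussian images. The upper and lower bounds are proved for finite $T$ in Sections \ref{S4} and \ref{S5}, and Section \ref{S6} extends them to continuous processes. Section \ref{S7} treats near ties among order statistics.

A few words on the method. We take $j+1$ independent copies of $Y$ and regard $Y$ as one direction in their span. This turns the problem into a deterministic one about caps of a convex body in $\R^{j+1}$, and the size of $T$ disappears. We bound the squared volume of a cap by a Hessian determinant of a logarithmic Laplace transform. Integrating such a determinant by a change of variables is a device used by Klartag \cite{Kla} for the slicing problem. The lower bound pairs a cap with the polar set of directions along which it persists. Volume products of this kind were used in fixed dimension by Arya, da Fonseca and Mount \cite{AFM} for polytope approximation.

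\section{Near-optimal sets and Gaussian volumes}\label{S2}
Except in Section \ref{S6}, $T$ is finite. The covariance of $Y$ is arbitrary and may be singular. Let $\Pi$ be the set of probability vectors on $T$, and identify $t\in T$ with a vertex of $\Pi$. For any family $(a_t)_{t\in T}$ of numbers or vectors, write $a_\pi=\sum_t\pi_ta_t$. Besides $N_\eta$, we consider the set of near-optimal mixtures
\[
\Nb_\eta=\Big\{\pi\in\Pi;\ X_\pi\ge\max_{t\in T}X_t-\eta\Big\}\supset N_\eta .
\]
Fix $j\ge1$. We write $|\cdot|$ for $j$-dimensional volume, $B$ for the unit ball of $\R^j$, and $\kappa_j=|B|$. For a unit vector $\theta$, the orthogonal projection onto $\theta^\perp$ is $P_\theta$.

Let $Y^1,\dots,Y^j$ be independent copies of $Y$, independent of $X$. For a nonempty compact set $A\subset\Pi$, put
\[
K_j(A)=\conv\big\{(Y^1_\pi,\dots,Y^j_\pi);\ \pi\in A\big\},\qquad
w_j(A)=\big(\kappa_j^{-1}E|K_j(A)|\big)^{1/j}.
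\]
If $A$ depends on $X$, this expectation is taken over the copies only. Note that $w_1(A)=E\max_{\pi\in A}Y_\pi$. We abbreviate $K=K_j(T)$, $w_j=w_j(T)$ and $w=w_1$. With the convention $w_0^0=1$, define
\begin{equation}\label{Psi}
\Phi_j(\eta)=\max_{0\le i\le j}w_i^i\eta^{j-i},\qquad
\Psi_j(\eta)=\frac{\eta^jw_j^{2j}}{\Phi_j(\eta)} .
\end{equation}
Then $\Psi_j(\eta)\le(\eta w_j)^j$, and $\Psi_j(a\eta)\le a^j\Psi_j(\eta)$ for $a\ge1$.

We use the following published results. For the Steiner and Kubota formulas and for surface area measures, see Schneider \cite{Sch}.
\begin{description}
\item[{[F1]}] (Tsirelson \cite{Tsi}) $w_j(A)^j=j!\,(2\pi)^{-j/2}V_j(A)$, where $V_j(A)$ is the $j$-th intrinsic volume of $\conv\{Y_\pi;\ \pi\in A\}\subset L^2$.
\item[{[F2]}] (Chevet \cite{Che}, McMullen \cite{McM}) The sequence $i!\,V_i(A)$ is log-concave. In particular, $w_j(A)\le w_1(A)$.
\item[{[F3]}] (Rogers and Shephard \cite{RS}) $|D-D|\le4^j|D|$ for every compact convex $D\subset\R^j$.
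\item[{[F4]}] (Bourgain and Milman \cite{BM}) $|D|\,|D^\circ|\ge c^j\kappa_j^2$ for every origin-symmetric convex body $D\subset\R^j$ with polar $D^\circ$.
\item[{[F5]}] (Lata\l a \cite{Lat}, with the Kahane--Khintchine inequality) For a centered Gaussian vector $\xi$ and a seminorm $q$, we have $(E\,q(\xi)^2)^{1/2}\le C\exp E\log q(\xi)$.
\item[{[F6]}] (Gordon \cite{Gor}) If $t_0\in A\subset T$ and $\Var(Y_t-Y_{t_0})\le\delta^2$ on $A$, then
\[
E\min_{\|\theta\|=1}\max_{t\in A}\sum_{l=1}^j\theta_l(Y^l_t-Y^l_{t_0})\ge w_1(A)-\sqrt j\,\delta .
\]
\end{description}
Since $1\le j^i/i!\le e^j$ for $0\le i\le j$, [F1] shows that (\ref{main}) is equivalent to
\[
c^j\Psi_j(\eta)\le E\big[w_j(N_\eta)^{2j}\big]\le C^j\Psi_j(\eta).
\]
We work with this form. By [F2], $\Psi_j(\eta)=(\eta w_j)^j$ for $\eta\le w_j^j/w_{j-1}^{j-1}$, and $\Psi_j(\eta)=w_j^{2j}$ for $\eta\ge w$. If $w_j=0$, both sides vanish. We therefore assume $w_j>0$ in Sections \ref{S3}--\ref{S5}.

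\section{Volumes of Gaussian images}\label{S3}
In this section, $A\subset\Pi$ is deterministic, nonempty and compact.

\begin{lemma}\label{mom}
$\big(E|K_j(A)|^2\big)^{1/2}\le C^j\exp E\log|K_j(A)|\le C^j\kappa_jw_j(A)^j$.
\end{lemma}
\begin{proof}
Fix all the copies except $Y^l$, and compute $|K_j(A)|$ by integrating the lengths of chords parallel to the $l$-th axis. Each length is the oscillation of $\pi\mapsto Y^l_\pi$ over a subset of $\conv A$ that does not depend on $Y^l$. Hence $|K_j(A)|$ is a seminorm in $Y^l$. The same is then true of
\[
Z_l=E\big[\,|K_j(A)|^2\ \big|\ Y^1,\dots,Y^l\big]^{1/2}.
\]
Applying [F5] conditionally on $Y^1,\dots,Y^{l-1}$ gives $E\log Z_{l-1}\le\log C+E\log Z_l$. Chaining these inequalities for $l=1,\dots,j$ proves the first bound. The second is Jensen's inequality.
\end{proof}

\begin{lemma}\label{steiner}
$c^j\kappa_j\Phi_j(\eta)\le\exp E\log|K+\eta B|\le E|K+\eta B|\le2^j\kappa_j\Phi_j(\eta)$.
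\end{lemma}
\begin{proof}
Every $i$-dimensional orthogonal projection of $K$ is distributed as $K_i(T)$. The Steiner and Kubota formulas therefore give
\[
E|K+\eta B|=\kappa_j\sum_{i=0}^j\binom jiw_i^i\eta^{j-i}\le2^j\kappa_j\Phi_j(\eta).
\]
Now project onto the first $i$ coordinates. Above each point of $K_i(T)$, the fiber of $K+\eta B$ contains a $(j-i)$-dimensional ball of radius $\eta$. By Fubini's theorem and Lemma \ref{mom} in dimension $i$,
\[
\exp E\log|K+\eta B|\ge C^{-i}\kappa_iw_i^i\,\kappa_{j-i}\eta^{j-i}.
\]
Since $\kappa_i\kappa_{j-i}\ge\kappa_j$, maximizing over $i$ completes the proof.
\end{proof}

The next lemma recovers the volume of a set from that of its $\eta$-neighborhood.

\begin{lemma}\label{ruzsa}
$\displaystyle w_j(A)^j\le C^j\,\frac{w_j^j}{\kappa_j\Phi_j(\eta)}\,E|K_j(A)+\eta B|$.
\end{lemma}
\begin{proof}
We may assume $w_j(A)>0$. Let $D=K_j(A)\subset K$. We use the argument of Ruzsa's triangle inequality. Since $k+b=(k-d)+(d+b)$ for every $d\in D$, the convolution $1_{K-D}*1_{D+\eta B}$ is at least $|D|$ on $K+\eta B$. Integrating and using [F3], we get
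\[
|D|\,|K+\eta B|\le|K-D|\,|D+\eta B|\le4^j|K|\,|D+\eta B| .
\]
Take logarithms and then expectations. Lemmas \ref{mom} and \ref{steiner} on the left, and Jensen's inequality on the right, give
\[
c^j\,\kappa_jw_j(A)^j\cdot\kappa_j\Phi_j(\eta)\le4^j\kappa_jw_j^j\,E|D+\eta B| . \qedhere
\]
\end{proof}

\section{The upper bound under an arbitrary drift}\label{S4}
\subsection{Deterministic estimates for caps}

\begin{lemma}\label{cov}
Let $n\in\{j,j+1\}$, let $L\subset\R^n$ be a convex body, and let $P$ be an orthogonal projection of rank $j$. Let $g:L\to[0,\infty)$ be bounded and convex, with $g(y_0)=0$ for some $y_0\in L$. Let $\nu$ be the probability measure on $L$ with density proportional to $e^{-jg/\eta}$, and put $Q=\{g\le\eta\}$. Then the image $P\nu$ satisfies
\[
\det\Cov(P\nu)\ge c^j|PQ|^2 .
\]
\end{lemma}
\begin{proof}
Put $\beta=j/\eta$. The set $Q$ is convex with nonempty interior, and
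\[
\int_Le^{-\beta g}\,dy\ge e^{-j}\operatorname{vol}_n(Q).
\]
If $n=j$, the density of $\nu$ is therefore at most $e^j/|Q|$.

Let $n=j+1$, and let $\ell$ be the supremum of the lengths of the chords of $Q$ parallel to $\ker P$. After Steiner symmetrization along $\ker P$, the closure of $Q$ contains a double cone with base $PQ$ and total height $\ell$. Thus $\operatorname{vol}_n(Q)\ge\ell\,|PQ|/(j+1)$. For $s\ge\eta$, convexity gives
\[
\{g\le s\}\subset y_0+(s/\eta)(Q-y_0).
\]
Hence the integral of $1_Le^{-\beta g}$ along any line parallel to $\ker P$ is at most
\[
\int_0^\infty\beta e^{-\beta s}(1+s/\eta)\,\ell\,ds\le2\ell .
\]
The density of $P\nu$ is then at most $2(j+1)e^j/|PQ|$.

In both cases the density is at most $(4e)^j/|PQ|$, so the differential entropy of $P\nu$ is at least $\log\big(|PQ|/(4e)^j\big)$. It is also at most $\frac12\log\big((2\pi e)^j\det\Cov(P\nu)\big)$, the entropy of the Gaussian law with the same covariance.
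\end{proof}

Given points $(a_t,y_t)\in\R\times\R^n$, $t\in T$, and $z\in\R^n$, define
\begin{equation}\label{caps}
\begin{gathered}
h(z)=\max_{t\in T}\big(a_t+\ip z{y_t}\big),\qquad
\Pi_\eta(z)=\big\{\pi;\ a_\pi+\ip z{y_\pi}\ge h(z)-\eta\big\},\\
D_\eta(z)=\{y_\pi;\ \pi\in\Pi_\eta(z)\}.
\end{gathered}
\end{equation}
Let $B_n$ be the unit ball of $\R^n$, and let $L_\eta=\conv\{y_t;\ t\in T\}+\eta B_n$.

\begin{lemma}\label{int}
{\bf (i)} If $n=j$, then
\[
\int_B|D_\eta(z)+\eta B|^2\,dz\le C^j\kappa_j^2\eta^j\,|L_\eta| .
\]
{\bf (ii)} If $n=j+1$, then
\[
\int_{S^j}\big|P_\theta\big(D_\eta(\theta)+\eta B_n\big)\big|^2\,d\theta
\le C^j\kappa_j^2\eta^j\sum_{l=1}^{j+1}|P_{e_l}L_\eta| ,
\]
where $d\theta$ is surface measure and $(e_l)$ is the standard basis.
\end{lemma}
\begin{proof}
The function $m(y)=\max\{a_\pi;\ \|y-y_\pi\|\le\eta\}$ is bounded and concave on $L_\eta$. The maximum of $m(y)+\ip zy$ over $L_\eta$ is attained and equals $h(z)+\eta\|z\|$. Hence
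\[
g_z(y)=h(z)+\eta\|z\|-m(y)-\ip zy
\]
is convex with minimum zero. If $\|z\|\le1$, then $D_\eta(z)+\eta B_n\subset\{g_z\le3\eta\}$.

Put $\beta=j/(3\eta)$ and
\[
\Lambda(z)=\beta^{-1}\log\int_{L_\eta}e^{\beta(m(y)+\ip zy)}\,dy .
\]
This function is smooth, and its gradient takes values in $L_\eta$. Its Hessian $H(z)$ is $\beta$ times the covariance of the probability measure on $L_\eta$ with density proportional to $e^{-\beta g_z}$. In particular, $H(z)$ is positive definite. Apply Lemma \ref{cov} with $3\eta$ in place of $\eta$. Since $j^{-j}\le\kappa_j^2$, we obtain for $\|z\|\le1$
\begin{equation}\label{pt}
\big|P\big(D_\eta(z)+\eta B_n\big)\big|^2\le C^j\kappa_j^2\eta^j\det H_P(z),
\end{equation}
where $H_P$ is the quadratic form $H$ restricted to the range of $P$.

If $n=j$, then $\nabla\Lambda$ is injective with Jacobian $\det H$. Thus $\int\det H\,dz\le|L_\eta|$, and (i) follows.

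Let $n=j+1$. For a unit vector $\theta$, we have $\det H_{P_\theta}=\ip\theta{(\cof H)\theta}$, where $\cof H$ is the cofactor matrix. The rows of $\cof H$ are divergence-free by the Piola identity, and $\cof H$ is symmetric. So the vector field $(\cof H(z))z$ has divergence $\operatorname{tr}\cof H(z)$. The divergence theorem gives
\[
\int_{S^j}\det H_{P_\theta}(\theta)\,d\theta=\sum_{l=1}^{j+1}\int_{B_n}\det H_{P_{e_l}}(z)\,dz .
\]
Fix $z_l\in[-1,1]$. As a function of the other $j$ coordinates, $P_{e_l}\nabla\Lambda$ is injective, has Jacobian $\det H_{P_{e_l}}$, and takes values in $P_{e_l}L_\eta$. The $l$-th integral is therefore at most $2|P_{e_l}L_\eta|$. Together with (\ref{pt}), this proves (ii).
\end{proof}

\subsection{The Gaussian estimate}
\begin{theorem}\label{upper}
For every drift $\mu$, every $j\ge1$ and every $\eta>0$,
\[
E\big[w_j(N_\eta)^{2j}\big]\le E\big[w_j(\Nb_\eta)^{2j}\big]\le C^j\Psi_j(\eta).
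\]
\end{theorem}
\begin{proof}
Take independent copies $Y^0,\dots,Y^j$ of $Y$. In (\ref{caps}), let $a_t=\mu_t$ and $y_t=(Y^0_t,\dots,Y^j_t)$. The coordinates of $(y_t)$ in any fixed orthonormal basis are again independent copies of $Y$. Therefore, for each $\theta\in S^j$, the variable $|P_\theta(D_\eta(\theta)+\eta B_n)|$ is distributed as $|K_j(\Nb_\eta)+\eta B|$. Likewise, $|P_{e_l}L_\eta|$ is distributed as $|K+\eta B|$.

The area of $S^j$ is at least $2\kappa_j$. Taking expectations in Lemma \ref{int} (ii) and using Lemma \ref{steiner}, we find
\[
E|K_j(\Nb_\eta)+\eta B|^2\le C^j\kappa_j\eta^j\,E|K+\eta B|\le C^j\kappa_j^2\eta^j\Phi_j(\eta).
\]
Apply Lemma \ref{ruzsa} conditionally on $X$ with $A=\Nb_\eta$. Squaring and using Jensen's inequality, we obtain
\[
E\big[w_j(\Nb_\eta)^{2j}\big]\le C^j\frac{w_j^{2j}}{\kappa_j^2\Phi_j(\eta)^2}\cdot\kappa_j^2\eta^j\Phi_j(\eta)=C^j\Psi_j(\eta). \qedhere
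\]
\end{proof}

\section{The lower bound for centered processes}\label{S5}
A drift can make one index dominate all the others, so no such lower bound holds for general $\mu$. In this section $\mu=0$.

Write $x_t=Y^0_t$, $u_t=(Y^1_t,\dots,Y^j_t)$ and
\[
L=\conv\{(x_t,u_t);\ t\in T\}\subset\R\times\R^j .
\]
The projection of $L$ onto $\R^j$ is $K$, which has nonempty interior a.s.\ by Lemma \ref{mom}. We use the notation (\ref{caps}) with $n=j$ and $(a_t,y_t)=(x_t,u_t)$.

Call a $j$-dimensional face $F$ of $L$ {\it good} if it has an outer normal $(1,z_F)$ with $\|z_F\|\le1/2$. When $\dim L=j$, the set $L$ itself counts as a face. Triangulate each good face without adding vertices, and shrink every simplex by the factor $1/2$ about its centroid. Let $\widehat S$ be the union of the shrunken simplices, and let $S\subset K$ be its projection. Each point of $\widehat S$ has all barycentric coordinates at least $1/(2j+2)$ in its original simplex.

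\begin{lemma}\label{S}
$E|S|=20^{-j/2}\kappa_jw_j^j$.
\end{lemma}
\begin{proof}
Let $\sigma_L$ be the surface area measure of $L$, and let $\theta_0$ be the first coordinate on $S^j$. Then
\[
|K|=\int_{\{\theta_0>0\}}\theta_0\,d\sigma_L,\qquad
2^j|S|=\int_{\{\theta_0\ge2/\sqrt5\}}\theta_0\,d\sigma_L .
\]
The law of $L$ is rotation invariant, so $E\sigma_L$ is a multiple of surface measure on $S^j$. For surface measure, the two integrals are the volumes of the projections of the two caps. These projections are balls of radii $1$ and $1/\sqrt5$. Hence $2^jE|S|=5^{-j/2}E|K|$.
\end{proof}

\begin{lemma}\label{polar}
Almost surely,
\[
\int_B|D_{3\eta}(z)\cap S|^2\,dz\ge c^j\kappa_j^2\eta^j\frac{|S|^2}{|K+\eta B|}.
\]
\end{lemma}
\begin{proof}
Fix $u\in S$, and let $z_u=z_F$ for a good face $F$ above $u$. The affine function
\[
\gamma(\pi)=h(z_u)-x_\pi-\ip{z_u}{u_\pi}
\]
is nonnegative on $\Pi$, and it vanishes at some $\pi_0$ with $u_{\pi_0}=u$. Put
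\[
G_u=D_\eta(z_u)+\eta B,\qquad W_u=\eta\,(G_u-G_u)^\circ .
\]
Since $G_u-G_u\supset2\eta B$, we have $W_u\subset\frac12B$. Thus $z_u+W_u\subset B$. We claim that
\begin{equation}\label{persist}
\Pi_\eta(z_u)\subset\Pi_{3\eta}(z_u+\xi)\qquad(\xi\in W_u).
\end{equation}
If $\gamma(\pi)\le\eta$, then $|\ip\xi{u_\pi-u}|\le\eta$ by the definition of $W_u$. If $\gamma(\pi)>\eta$, apply this bound to $\pi_0+(\eta/\gamma(\pi))(\pi-\pi_0)$ to get $\ip\xi{u_\pi-u}\le\gamma(\pi)$. Now
\[
x_\pi+\ip{z_u+\xi}{u_\pi}=h(z_u)+\ip\xi u-\gamma(\pi)+\ip\xi{u_\pi-u}.
\]
This is at most $h(z_u)+\ip\xi u+\eta$ for every $\pi$. It is at least $h(z_u)+\ip\xi u-2\eta$ for $\pi\in\Pi_\eta(z_u)$. This proves (\ref{persist}).

For $z\in z_u+W_u$, it follows that $u\in D_{3\eta}(z)$ and $G_u\subset D_{3\eta}(z)+\eta B$. By Fubini's theorem, [F3] and [F4],
\begin{equation}\label{mixed}
\int_B|D_{3\eta}(z)\cap S|\,|D_{3\eta}(z)+\eta B|\,dz\ge\int_S|G_u|\,|W_u|\,du\ge c^j\kappa_j^2\eta^j|S| .
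\end{equation}
On the other hand, Lemma \ref{int} (i) and $|K+3\eta B|\le3^j|K+\eta B|$ give
\[
\int_B|D_{3\eta}(z)+\eta B|^2\,dz\le C^j\kappa_j^2\eta^j|K+\eta B| .
\]
Applying the Cauchy--Schwarz inequality to (\ref{mixed}) completes the proof.
\end{proof}

For $z\in B$, put $r=(1+\|z\|^2)^{1/2}$ and $\theta=(1,z)/r$. The process $(x_t+\ip z{u_t})/r$ is a copy of $Y$. Denote its near-optimal sets by $N^z_\eta$ and $\Nb^z_\eta$. For $A\subset\Pi$, let
\[
K^z(A)=P_\theta\conv\{(x_\pi,u_\pi);\ \pi\in A\}.
\]

\begin{lemma}\label{proj}
Let $z\in B$, and let $A$ be either $\Nb^z_{3\eta}$ or $N^z_{12j\eta}$. Then
\[
|D_{3\eta}(z)\cap S|\le3|K^z(A)| .
\]
\end{lemma}
\begin{proof}
Let $U\subset\widehat S$ be the set of points above $D_{3\eta}(z)\cap S$. Write a point of $U$ as $(x_\pi,u_\pi)$, where $\pi$ consists of its barycentric coordinates. This point is the highest point of $L$ above $u_\pi$. Since $u_\pi\in D_{3\eta}(z)$, it follows that $\pi\in\Pi_{3\eta}(z)\subset\Nb^z_{3\eta}$. In other words,
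\[
\sum_t\pi_t\big(h(z)-x_t-\ip z{u_t}\big)\le3\eta .
\]
All the terms are nonnegative, and all nonzero weights are at least $1/(2j+2)$. Hence $\pi$ is supported on $N^z_{12j\eta}$. For both choices of $A$, we conclude that $P_\theta U\subset K^z(A)$.

For a good face $F$, we have $1+\ip z{z_F}\ge1/2$. Every point of $F$ is thus the last point of $L$ on a line with direction $\theta$, and so $P_\theta$ is injective on $U$. On $F$, the Jacobian of $P_\theta$ is $(1+\ip z{z_F})/r\ge1/3$ times the Jacobian of the projection onto $\R^j$. Therefore $|P_\theta U|\ge\frac13|D_{3\eta}(z)\cap S|$.
\end{proof}

\begin{theorem}\label{lower}
Suppose that $\mu=0$. For every $j\ge1$ and every $\eta>0$,
\[
E\big[w_j(\Nb_\eta)^{2j}\big]\ge c^j\Psi_j(\eta),\qquad
E\big[w_j(N_\eta)^{2j}\big]\ge(c/j)^j\Psi_j(\eta).
\]
\end{theorem}
\begin{proof}
Let $A$ be $\Nb_{3\eta}$ or $N_{12j\eta}$, and let $A^z$ be the corresponding set in Lemma \ref{proj}. By rotation invariance, $|K^z(A^z)|$ is distributed as $|K_j(A)|$ for each fixed $z$. Lemmas \ref{polar} and \ref{proj}, followed by the Cauchy--Schwarz inequality, give
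\[
9\kappa_jE|K_j(A)|^2\ge c^j\kappa_j^2\eta^jE\frac{|S|^2}{|K+\eta B|}
\ge c^j\kappa_j^2\eta^j\frac{(E|S|)^2}{E|K+\eta B|}.
\]
By Lemmas \ref{S} and \ref{steiner}, the right-hand side is at least $c^j\kappa_j^3\Psi_j(\eta)$. Lemma \ref{mom}, applied conditionally on $X$, bounds the left-hand side by $C^j\kappa_j^3E[w_j(A)^{2j}]$. Hence
\[
E[w_j(A)^{2j}]\ge c^j\Psi_j(\eta).
\]
Replace $\eta$ by $\eta/3$ or by $\eta/(12j)$, and use $\Psi_j(\eta/a)\ge a^{-j}\Psi_j(\eta)$ for $a\ge1$.
\end{proof}

\section{Continuous processes}\label{S6}
We now assume the following.
\begin{description}
\item[{[A1]}] $T$ is a compact metric space, $Y$ has continuous paths, and $\mu$ is continuous.
\end{description}
The definitions of $w_j$ and $\Psi_j$ extend without change to compact subsets of $T$. These quantities are finite because $\max_t|Y_t|$ has all moments. The intrinsic volumes $V_j$ extend by [F1].

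\begin{theorem}\label{proc}
Suppose that $[A1]$ holds. Let $j\ge1$ and $\eta>0$.

\noindent{\bf (a)} $E[w_j(N_\eta)^{2j}]\le C^j\Psi_j(\eta)$.

\noindent{\bf (b)} If $\mu=0$, then $E[w_j(N_\eta)^{2j}]\ge(c/j)^j\Psi_j(\eta)$.

\noindent{\bf (c)} If $\mu=0$, $T$ is a convex subset of a normed space and the paths of $Y$ are affine, then $E[w_j(N_\eta)^{2j}]\ge c^j\Psi_j(\eta)$. In this case (\ref{main}) holds.
\end{theorem}
\begin{proof}
Let $T_n$ be increasing finite sets with dense union. Write $N^n_\eta$ and $\Nb^n_\eta$ for the near-optimal sets of the restriction of $X$ to $T_n$. Volume is continuous on compact convex sets, so $w_i(T_n)\uparrow w_i(T)$ for each $i$. Hence $\Psi_j(\eta)$ is the limit of its values for $T_n$.

The sets $N_{2\eta}\cap T_n$ increase with $n$ and are contained in $N^n_{2\eta}$. The closure of their union contains $N_\eta$. Therefore
\[
w_j(N_\eta)\le\liminf_{n\to\infty}w_j(N^n_{2\eta}),
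\]
and (a) follows from Theorem \ref{upper} and Fatou's lemma.

Almost surely, $\max_{T_n}X\ge\max_TX-\eta/2$ for all large $n$. For such $n$ we have $N^n_{\eta/2}\subset N_\eta$. Under the hypotheses of (c), the barycenter of every element of $\Nb^n_{\eta/2}$ also lies in $N_\eta$. All the variables $w_j(\cdot)$ involved are bounded by $w_j(T)$. Thus (b) and (c) follow from Theorem \ref{lower} and the reverse Fatou lemma.
\end{proof}

Since $\Psi_1(\eta)=w\min\{\eta,w\}$, parts (a) and (b) give the formula for the Gaussian width stated in the introduction. The canonical diameter of $N_\eta$ is at most $\sqrt{2\pi}\,w_1(N_\eta)$. Part (a) therefore also bounds the expected squared diameter by $C\eta w$.

\section{Near ties among order statistics}\label{S7}
Let $T=\{1,\dots,p\}$, and let $X_{(1)}\ge\dots\ge X_{(p)}$ be the order statistics. For $I=\{t_0,\dots,t_j\}\subset T$, put
\[
\Delta(I)=\det\Cov(X_{t_1}-X_{t_0},\dots,X_{t_j}-X_{t_0}).
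\]
The simplex spanned by $I$ in $L^2$ has volume $\Delta(I)^{1/2}/j!$. By [F1], $w_j(I)^{2j}=(2\pi)^{-j}\Delta(I)$. Theorem \ref{upper} and [F2] then give, for every mean and covariance,
\begin{equation}\label{det}
E\Big[\max_{I\subset N_\eta,\ \#I=j+1}\Delta(I)\Big]\le(C\eta w)^j ,
\end{equation}
where the maximum of an empty family is zero. To turn this into a probability bound, we use the following condition.
\begin{description}
\item[{[A2]}] $p\ge j+1$, all variances are at most $\bar\sigma^2$, and every principal covariance submatrix of order $j+1$ has smallest eigenvalue at least $s^2>0$.
\end{description}

\begin{corollary}\label{tieup}
Suppose that $[A2]$ holds. For every $\mu$ and $1\le m\le p-j$,
\[
P\big[X_{(m)}-X_{(m+j)}\le\eta\big]\le\Big(\frac{C\eta}{s^2}\,E\sum_{l=1}^mY_{(l)}\Big)^j .
\]
\end{corollary}
\begin{proof}
Let $R$ be the $j\times(j+1)$ matrix that forms the differences in $\Delta(I)$. Under $[A2]$,
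\[
\Delta(I)\ge s^{2j}\det(RR^{\top})=(j+1)s^{2j}.
\]
Consider the Gaussian vector $\sum_{t\in J}X_t$ indexed by the subsets $J\subset T$ of size $m$. The expected maximum of its centered part is $E\sum_{l\le m}Y_{(l)}$. Adjoin to the top $m-1$ indices one of the indices of rank $m,\dots,m+j$. On the event in question, the resulting $j+1$ subsets are all within $\eta$ of optimal. Their determinant is $\Delta(I)$, where $I$ is the set of adjoined indices. Now apply (\ref{det}) and Markov's inequality.
\end{proof}

For $m=1$, the bound is at most $(C\eta\bar\sigma s^{-2}\sqrt{\log p})^j$. Up to the value of $C$, this contains the bound of \cite[Theorem 3.2]{Shen}, without the sign condition and without dependence on the means. Our last aim is to show that it is attained by every centered vector.

\begin{lemma}\label{dv}
Let $\delta^2=\max_{t,t'}\Var(X_t-X_{t'})$. For every nonempty $A\subset T$ and every $i\ge1$,
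\[
w_i(A)\ge w_1(A)-\sqrt i\,\delta .
\]
\end{lemma}
\begin{proof}
The min-max in [F6], taken in dimension $i$, is nonnegative. It is the radius of a ball contained in $K_i(A)$. Apply Jensen's inequality and [F6].
\end{proof}

\begin{lemma}\label{tielow}
Suppose that $\mu=0$ and $w_j>0$, and put $\rho=w_j/w$. If $\eta\le c\rho^2\delta^2/w$, then
\[
P\big[X_{(1)}-X_{(j+1)}\le\eta\big]\ge\Big(\frac{c\rho^2\eta w}{j^2\delta^2}\Big)^j .
\]
\end{lemma}
\begin{proof}
Since $\delta\le\sqrt{2\pi}\,w$ and $\rho\le1$, we have $\eta\le w$ when $c$ is small. Then [F2] gives $\Phi_j(\eta)\le w^j$, so that $\Psi_j(\eta)\ge(\rho^2\eta w)^j$. Put $Z=w_j(N_\eta)$. By Theorem \ref{lower}, for an absolute constant $c_1>0$,
\begin{equation}\label{Z}
E[Z^{2j}]\ge(c_1\rho^2\eta w/j)^j .
\end{equation}
Let $b=2\sqrt{2j}\,\delta$. On $\{Z>b\}$, Lemma \ref{dv} and [F2] give $w_{2j}(N_\eta)\ge Z-b/2\ge Z/2$. Using Theorem \ref{upper} with $2j$ in place of $j$, we get
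\[
E\big[Z^{2j}1_{\{Z>b\}}\big]\le b^{-2j}E\big[(2w_{2j}(N_\eta))^{4j}\big]\le\Big(\frac{C\eta^2w^2}{j\delta^2}\Big)^j .
\]
If $c$ is small, this is at most half of the right-hand side of (\ref{Z}). Consequently,
\[
(8j\delta^2)^jP[Z>0]\ge E\big[Z^{2j}1_{\{Z\le b\}}\big]\ge\tfrac12(c_1\rho^2\eta w/j)^j .
\]
Finally, $Z>0$ requires $N_\eta$ to have at least $j+1$ points.
\end{proof}

\begin{theorem}\label{tie}
Suppose that $\mu=0$ and that $[A2]$ holds. There are positive constants $c_*$ and $C_*$, depending only on $j$ and $s/\bar\sigma$, such that for every $\eta>0$,
\[
c_*\min\Big\{1,\frac{\eta w}{\bar\sigma^2}\Big\}^j\le P\big[X_{(1)}-X_{(j+1)}\le\eta\big]\le C_*\min\Big\{1,\frac{\eta w}{\bar\sigma^2}\Big\}^j .
\]
\end{theorem}
\begin{proof}
The upper bound is Corollary \ref{tieup} with $m=1$. Under $[A2]$, we have $\sqrt2\,s\le\delta\le2\bar\sigma$ and $w_j\ge s/\sqrt{2\pi}$. By Lemma \ref{dv},
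\[
w\le w_j+2\sqrt j\,\bar\sigma\le7\sqrt j\,(\bar\sigma/s)\,w_j .
\]
Thus $\rho$ is bounded below in terms of $j$ and $s/\bar\sigma$. Lemma \ref{tielow} gives the lower bound when $\eta w/\bar\sigma^2$ is below a constant depending only on these two parameters. For larger $\eta$, it follows because the probability increases with $\eta$.
\end{proof}

\section{Concluding remarks}
The second moments of the intrinsic volumes of the near-optimal set of a centered Gaussian process are determined, up to constants, by the intrinsic volumes of the index set. For a vector satisfying $[A2]$, the top order statistics cluster at the scale $\bar\sigma^2/w$, with the same exponents as in an independent sample. No choice of correlations satisfying $[A2]$ can change these exponents.

Two points remain undecided. First, for a nonconvex index set, our upper and lower bounds differ by a factor $(Cj)^j$ rather than $C^j$. The loss arises in Lemma \ref{proj}, where we pass from a near-optimal mixture to its vertices, and we do not know whether it is necessary. Second, we have not identified the best absolute constants.

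\begin{thebibliography}{99}
\bibitem{AFM} Arya, S., da Fonseca, G.D., Mount, D.M.: Optimal area-sensitive bounds for polytope approximation. Proc. 28th Symposium on Computational Geometry (2012)
\bibitem{BFS} Belloni, A., Fang, E.X., Shen, S.: Anti-concentration inequalities for the difference of maxima of Gaussian random vectors. Preprint (2024)
\bibitem{BM} Bourgain, J., Milman, V.D.: New volume ratio properties for convex symmetric bodies in $\R^n$. Invent. Math. 88, 319--340 (1987)
\bibitem{Cha} Chatterjee, S.: Superconcentration and Related Topics. Springer (2014)
\bibitem{CCK} Chernozhukov, V., Chetverikov, D., Kato, K.: Comparison and anti-concentration bounds for maxima of Gaussian random vectors. Probab. Theory Related Fields 162, 47--70 (2015)
\bibitem{Che} Chevet, S.: Processus gaussiens et volumes mixtes. Z. Wahrsch. Verw. Gebiete 36, 47--65 (1976)
\bibitem{DEZ} Ding, J., Eldan, R., Zhai, A.: On multiple peaks and moderate deviations for the supremum of a Gaussian field. Ann. Probab. 43, 3468--3493 (2015)
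\bibitem{Gor} Gordon, Y.: Some inequalities for Gaussian processes and applications. Israel J. Math. 50, 265--289 (1985)
\bibitem{KP} Kim, J., Pollard, D.: Cube root asymptotics. Ann. Statist. 18, 191--219 (1990)
\bibitem{Kla} Klartag, B.: On convex perturbations with a bounded isotropic constant. Geom. Funct. Anal. 16, 1274--1290 (2006)
\bibitem{Lat} Lata\l a, R.: On the equivalence between geometric and arithmetic means for log-concave measures. In: Convex Geometric Analysis, MSRI Publ. 34, 123--127 (1999)
\bibitem{McM} McMullen, P.: Inequalities between intrinsic volumes. Monatsh. Math. 111, 47--53 (1991)
\bibitem{Naz} Nazarov, F.: On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. Lecture Notes in Math. 1807, 169--187 (2003)
\bibitem{Ota} Ota (2026), cited here as described in \cite[Section 1.2]{Shen}
\bibitem{PS} Pakes, A.G., Steutel, F.W.: On the number of records near the maximum. Austral. J. Statist. 39, 179--192 (1997)
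\bibitem{RS} Rogers, C.A., Shephard, G.C.: The difference body of a convex body. Arch. Math. 8, 220--233 (1957)
\bibitem{Sch} Schneider, R.: Convex Bodies: The Brunn--Minkowski Theory, 2nd edn. Cambridge University Press (2014)
\bibitem{Shen} Shen, S.: Near-optimal clusters in dependent Gaussian vectors. arXiv:2612.44832
\bibitem{Tsi} Tsirelson, B.S.: A geometric approach to maximum likelihood estimation for infinite-dimensional Gaussian location II. Theory Probab. Appl. 30, 820--828 (1985)
\end{thebibliography}
\end{document}
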